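\documentclass[aps,preprint,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aAT}{\alpha_{\rm AT}}
\newcommand{\op}{{\rm op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Disappearance of the replica symmetric fixed point of belief propagation
at the de Almeida--Thouless load in the binary perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the binary perceptron, belief propagation (BP) is predicted to lose stability at
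the load $\aAT$ where the replica symmetric saddle point becomes unstable. The
prediction comes from a heuristic perturbation of a fixed point with Gaussian fields,
whose existence is taken for granted. We prove a stronger equivalence: with high
probability, such a fixed point exists to arbitrary accuracy if and only if
$\alpha\le\aAT$. Up to this load BP reaches it. Beyond this load it is absent, so no
damping, schedule or initialization can recover it. We also determine the exact
exponential rate at which its probability of existence decays with the number of
synapses. The rate is an explicit one-dimensional integral and vanishes cubically at the
threshold. The results are rigorous, concern the original edge-message equations with
$\pm1$ patterns, and use no numerical hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The statistical mechanics of learning describes a network in two complementary ways.
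The replica method averages over the training data and produces a saddle point for a
few order parameters. The cavity method works on one data set and produces an algorithm,
belief propagation (BP). A replica symmetric (RS) saddle point corresponds to a fixed
point of BP whose fields have Gaussian statistics. The saddle point can lose stability,
as de Almeida and Thouless (AT) discovered~\cite{AT}. It is natural to ask what happens
to the fixed point on a given data set when this occurs.

The binary perceptron is a basic model in which to pose this question. Its replica
theory is due to Gardner and Derrida~\cite{GD} and to Krauth and M\'ezard~\cite{KM},
and BP is the basis of efficient learning rules for it~\cite{BZ}. Following Kabashima's
treatment of spin glasses~\cite{Kabashima}, Zhao, Qiu, Xie and Huang~\cite{ZQXH} found
that a small perturbation of the BP fixed point grows exactly when the AT condition fails.
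Their derivation is heuristic. It assumes a fixed point with Gaussian fields on both sides
of the threshold, and it treats the perturbation as independent of the patterns.

Rigorous work has mostly used the Thouless--Anderson--Palmer (TAP) equations, which are
the vertex form of BP. Bolthausen~\cite{Bolthausen} showed that the AT condition governs
the convergence of a particular iteration for the Sherrington--Kirkpatrick (SK) model,
when the size is sent to infinity first. Ding and Sun~\cite{DS} used the analogous
iteration for the perceptron. At the storage capacity, which lies in the stable region,
B.~Huang~\cite{BHuang} proved existence and uniqueness of a solution with RS statistics
for regularized TAP equations with Gaussian patterns; see Ref.~\cite{Shmalo} for the
numerical conditions in these two works. The failure of one iteration, however, does not
decide whether a fixed point exists. For the SK model, Toninelli~\cite{Toninelli} proved
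that the RS free energy is wrong beyond the AT line, and it has long been known that the
determinant in the count of TAP solutions changes branch when Plefka's stability condition
fails~\cite{BM,Plefka,CLPR,BCG}. Boursier~\cite{Boursier} and Pei~\cite{Pei} recently
studied the existence of spin glass TAP states at atypically high free energies.
We know of no earlier result on the existence of RS fixed points of the perceptron beyond
the AT load, or on the probability of that event.

In this paper we settle both questions. We prove that the AT load is the exact threshold
for the \emph{existence} of approximate RS fixed points of BP. The equivalence of
Ref.~\cite{ZQXH} thereby becomes a theorem, and it applies to every method of solving the
BP equations. Beyond the threshold we compute the probability of existence to leading
exponential order, with matching upper and lower bounds. The argument below the threshold
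is an adaptation of Bolthausen's. The main new content is the result above the threshold.

\section{Binary perceptron}
\label{sec:model}

There are $N$ binary synapses and $P=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ with
independent uniform $\pm1$ entries. The labels are absorbed into the patterns. We write
$A$ for the $P\times N$ matrix $A_{\mu i}=\xi^\mu_i/\sqrt N$, so that a weight vector
stores all patterns when its image under $A$ has positive entries.

Let $G$ be the standard Gaussian density, $H(x)=\int_x^\infty G$, and $M=G/H$.
We use the classical facts that $M(x)>\max(x,0)$, that $0<M'<1$, and that $M''$ is positive
and bounded (see Ref.~\cite{Sampford}; $1-M'$ and $M''$ are the second and third cumulants
of a truncated Gaussian). Put
\begin{equation}
 F(w,s)=\partial_w\ln H(-w/\sqrt s)=s^{-1/2}M(-w/\sqrt s).
\end{equation}
The RS saddle point equations for the overlap $q$ and its conjugate $r$ are
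\begin{equation}\label{rs}
 q=\E\tanh^2X,\qquad r=\alpha\,\E F(W,1-q)^2,\qquad
 X\sim\mathcal N(0,r),\quad W\sim\mathcal N(0,q).
\end{equation}
Nakajima~\cite{Nakajima} proved that they have exactly one solution for $0<\alpha<4/\pi$
and none for $\alpha\ge4/\pi$. His proof shows that $\alpha\mapsto r$ is an increasing
bijection from $(0,4/\pi)$ onto $(0,\infty)$. We fix $\alpha\in(0,4/\pi)$ and abbreviate
\begin{equation}
 b=1-q,\quad F(w)=F(w,b),\quad S=1-\tanh^2X,\quad T=F'(W),\quad d=\alpha\E T .
\end{equation}
Thus $0<S\le1$, $\E S=b$ and $-1/b<T<0$. Gaussian integration by parts gives
\begin{equation}\label{stein}
 \E[X\tanh X]=rb,\qquad \alpha\E[WF(W)]=qd .
\end{equation}
The RS saddle point is stable against replica symmetry breaking when
$\gamma<1$~\cite{GD,ZQXH}, where
\begin{equation}\label{gamma}
 \gamma=\alpha\,\E T^2\,\E S^2 .
\end{equation}

\begin{lemma}\label{lem:mono}
The function $\gamma(\alpha)$ is continuous and increases strictly from $0$ to $\infty$ on
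$(0,4/\pi)$. Hence there is a unique load $\aAT$ with $\gamma=1$.
\end{lemma}
The proof is in Appendix~\ref{app:mono}. The value quoted in the literature is
$\aAT\simeq1.015$; we do not use it.

\section{Message passing equations and their fixed points}
\label{sec:bp}

A state of BP is an array $u=(u_{\mu\to i})$. It determines the fields
\begin{equation}
 h_i=\sum_\mu u_{\mu\to i},\qquad m_{i\to\mu}=\tanh(h_i-u_{\mu\to i}),\qquad
 w_\mu=\sum_iA_{\mu i}m_{i\to\mu}.
\end{equation}
One step of the algorithm studied in Ref.~\cite{ZQXH} replaces $u$ by $u'$, where
\begin{subequations}\label{bp}
\begin{align}
 u'_{\mu\to i}&=\frac12\ln H\Big(-\frac{w_{\mu\to i}+A_{\mu i}}{\sqrt{\sigma_{\mu\to i}}}\Big)
 -\frac12\ln H\Big(-\frac{w_{\mu\to i}-A_{\mu i}}{\sqrt{\sigma_{\mu\to i}}}\Big),\\
 w_{\mu\to i}&=w_\mu-A_{\mu i}m_{i\to\mu},\qquad
 \sigma_{\mu\to i}=\frac1N\sum_{j\ne i}(1-m_{j\to\mu}^2).
\end{align}
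\end{subequations}

For vectors of any length, and for message arrays, we use the normalized product
$\ip xy=N^{-1}\sum_jx_jy_j$ and the norm $\|x\|=\ip xx^{1/2}$. Let $n=N+P$. We denote by
$\cT_\eps\subset\mathbb R^n$ the set of $z=(h,w)$ such that the empirical laws of $h$ and $w$ are
within quadratic Wasserstein distance $\eps$ of $\mathcal N(0,r)$ and $\mathcal N(0,q)$, respectively.

\begin{definition}
An array $u$ is an $\eps$-RS fixed point if
\begin{equation}\label{def}
 \max_{\mu,i}|u_{\mu\to i}|\le\eps,\qquad (h,w)\in\cT_\eps,\qquad
 \|u'-u\|+\|h'-h\|\le\eps ,
\end{equation}
where $h'$ is the field of $u'$.
\end{definition}
The first two conditions express the assumptions of the cavity derivation: each message is
weak, and the fields are Gaussian. The third is approximate stationarity.

To state the result we need one scalar function. For $\chi\in(0,b]$ let $\tau=\tau(\chi)\ge0$
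be the unique solution of $\E[S/(1+\tau S)]=\chi$, and set
\begin{equation}\label{lambda}
 S_\chi=\frac S{1+\tau S},\qquad T_\chi=\frac T{1+(b-\chi)T},\qquad
 \lambda(\chi)=\tau(\chi)+\alpha\E T_\chi-d .
\end{equation}

\begin{theorem}\label{thm}
Let $0<\alpha<4/\pi$, and let $p_N(\eps)$ be the probability that an $\eps$-RS fixed point exists.

(a) Suppose $\alpha\le\aAT$, and run BP from $u^0=0$. For every $\eps>0$ and every sufficiently
large fixed $t$, the iterate $u^t$ is an $\eps$-RS fixed point with probability tending to one
as $N\to\infty$. In particular $p_N(\eps)\to1$.

(b) Suppose $\alpha>\aAT$. Then $\lambda$ has a unique zero $\chi_*$ in $(0,b)$, the number
\begin{equation}\label{Sigma}
 \Sigma(\alpha)=-\int_{\chi_*}^b\lambda(\chi)\,{\rm d}\chi
\end{equation}
is strictly positive, and
\begin{equation}\label{rate}
 \lim_{\eps\downarrow0}\liminf_{N\to\infty}\frac{\ln p_N(\eps)}N
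 =\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac{\ln p_N(\eps)}N=-\Sigma(\alpha).
\end{equation}

(c) The constant $\kappa=\E S^3/(\E S^2)^3+\alpha\E T^3$ is positive at $\aAT$, and
\begin{equation}
 \Sigma(\alpha)=(1+o(1))\,\frac{(\gamma-1)^3}{6\kappa^2(\E S^2)^3}
 \qquad\text{as }\alpha\downarrow\aAT .
\end{equation}
\end{theorem}

We use the following conventions in the proof. For sign or Gaussian entries of variance $1/N$,
the standard net bound gives $\Prob(\|A\|_\op>K)\le e^{-K^2N/C_0}$ for all large $K$, with
$C_0$ absolute. We take $K$ so large that this is negligible on the scale $e^{-N\Sigma}$.
Constants $C$ and $O(\cdot)$ may depend on $\alpha$ and $K$. The symbol $\omega$ denotes a
quantity, independent of $N$, that tends to zero with the tolerance under discussion. Both may change
from line to line, and $N$ is always large compared with all other parameters.

Three properties of $\cT_\eps$ follow directly from its definition. Two of its elements are within
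distance $C\eps$ after permuting the entries of each block. Empirical averages of a function whose
derivative grows at most linearly are within $O(\eps)$ of their Gaussian values. Finally, the
restriction of $z\in\cT_\eps$ to a small index set $I$ is small:
\begin{equation}\label{ui}
 \|z_I\|\le C\eps+C(|I|/N)^{1/4}.
\end{equation}

The proof starts by passing from messages to fields. For $z=(h,w)$ put $m=\tanh h$ and $y=F(w)$,
both taken entrywise, and $\phi(z)=(m,y)$. Define
\begin{equation}\label{R}
 \cA=\begin{pmatrix}0&A^\top\\A&0\end{pmatrix},\qquad
 D=\begin{pmatrix}dI_N&0\\0&bI_P\end{pmatrix},\qquad R(z)=z-(\cA-D)\phi(z).
\end{equation}
The equation $R=0$ is the TAP system $h=A^\top y-dm$, $w=Am-by$. Its approximate RS solutions form the set
\begin{equation}
 \cS_{\eps,\rho}=\{z\in\cT_\eps:\|R(z)\|\le\rho\}.
\end{equation}

\begin{lemma}\label{lem:bp}
Suppose $\|A\|_\op\le K$ and $\eps$ is small. The fields of an $\eps$-RS fixed point belong to
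$\cS_{\eps,C\eps}$. Conversely, if $\cS_{\eps,\eps}\ne\emptyset$, then a $C\eps$-RS fixed point exists.
\end{lemma}

\begin{lemma}\label{lem:univ}
Replace $p_N(\eps)$ in Eq.~(\ref{rate}) by $\Prob(\cS_{\eps,\eps}\ne\emptyset)$. Each of the two
resulting double limits has the same value for $\pm1$ patterns as for standard Gaussian patterns.
\end{lemma}

These lemmas are proved in Appendices~\ref{app:bp} and~\ref{app:univ}. They reduce part (b) to the
TAP equations with a Gaussian matrix.

\section{Time evolution of the fields}
\label{sec:time}

In this section we prove part (a). We use state evolution in the following form, a special case of
Theorem~2.21 of Ref.~\cite{WZF}. Let $A$ have sign or Gaussian entries, and consider
\begin{equation}\label{amp}
 h^{t+1}=A^\top y^t-d_tm^t,\quad w^t=Am^t-b_ty^{t-1},\quad m^t=f_t(h^t),\quad y^t=g_t(w^t),
\end{equation}
started from $m^0=0$ and a vector $y^0$ independent of $A$. The functions $f_t,g_t$ act entrywise and
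are Lipschitz. They and $y^0$ may depend continuously, with polynomial growth, on side variables that
are independent of $A$, are bounded or i.i.d.\ Gaussian, and have a limiting empirical law.
Let $(X_t)$ and $(W_t)$ be centered Gaussian sequences, independent of the side variables, with
covariances defined recursively by $\E X_{s+1}X_{t+1}=\lim\ip{y^s}{y^t}$ and
$\E W_sW_t=\lim\ip{m^s}{m^t}$. Take $b_t=\E f_t'(X_t)$ and $d_t=\alpha\E g_t'(W_t)$.
If these covariance matrices are nonsingular, the joint empirical laws of finitely many $h^t$, and of
finitely many $w^t$, converge almost surely in quadratic Wasserstein distance to those of $(X_t)$ and
$(W_t)$, jointly with the side variables.

Take $f_t=\tanh$, $g_t=F(\cdot,b_t)$ and $y^0_\mu=F(0,1)$. Nonsingularity holds by induction, because
nonconstant functions of distinct coordinates of a nondegenerate Gaussian vector, together with a constant,
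are linearly independent. The variances $r_t$ of $X_t$ and $q_t=1-b_t$ of $W_t$ follow the iteration of
Eq.~(\ref{rs}) from $q_0=0$. The map $q_t\mapsto q_{t+1}$ is increasing, since $M^2$ is convex. As its
fixed point is unique, $(q_t,r_t)\to(q,r)$.

Apply the estimates (\ref{step1}) and (\ref{step2}) of Appendix~\ref{app:bp} inductively in $t$. They show that,
for fixed $t\ge1$ and in probability, the fields of the BP iterate $u^t$ are within $o(1)$ of $(h^t,w^t)$, and that
\begin{equation}\label{track}
 \max|u^t|=o(1),\qquad\|u^t-y^{t-1}\circ A\|=o(1),\qquad
 \text{where }(y\circ A)_{\mu i}=y_\mu A_{\mu i}.
\end{equation}
The hypothesis $\max_\mu|w_\mu^t|=o(\sqrt N)$ needed at each step follows from Wasserstein convergence.
Thus the first two conditions in Eq.~(\ref{def}) hold for large $t$ at every load below $4/\pi$.

For the third condition, let $(X,X')$ and $(W,W')$ be Gaussian pairs with the marginals of Eq.~(\ref{rs})
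and correlation coefficient $c\in[-1,1]$. Define
\begin{equation}\label{Psi}
 \Gamma_1(c)=\frac{\E[\tanh X\tanh X']}q,\qquad\Gamma_2(c)=\frac{\alpha\E[F(W)F(W')]}r,\qquad
 \Psi=\Gamma_1\circ\Gamma_2 .
\end{equation}
By the Hermite expansion, $\Psi$ is a nonlinear power series with nonnegative coefficients, and
$\Psi(1)=1$, $\Psi'(1)=\gamma$. It is therefore increasing and strictly convex on $[0,1]$.
It is positive on $[-1,1]$ because $F>0$. Consequently
\begin{equation}\label{zeros}
 \{c\in[-1,1]:\Psi(c)=c\}=
 \begin{cases}\{1\},&\gamma\le1,\\ \{c_0,1\}\text{ for some }c_0\in(0,1),&\gamma>1.\end{cases}
\end{equation}
The correlation $c_t\ge0$ of $W_t$ and $W_{t+1}$ satisfies $c_{t+1}=\Psi(c_t)+o(1)$ as $t\to\infty$.
Hence $\underline c=\liminf c_t$ obeys $\underline c=\Psi(\underline c)$. For $\gamma\le1$ this forces $c_t\to1$.
The large-$N$ limits of $\|y^t-y^{t-1}\|$ and $\|h^{t+1}-h^t\|$ then tend to zero as $t\to\infty$.
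Together with Eq.~(\ref{track}), this proves part (a).

\section{Microscopic response beyond the threshold}
\label{sec:response}

In this and the next two sections, $\gamma>1$ and $A$ is Gaussian. The Jacobian of $R$ is
\begin{equation}
 J(z)=I-\cA\Phi+D\Phi,\qquad\Phi=\diag\big(1-\tanh^2h_i,\ F'(w_\mu)\big).
\end{equation}
Its determinant is controlled by the function $\lambda$, which we now study.

Differentiation of Eq.~(\ref{lambda}) gives $\lambda'=\alpha\E T_\chi^2-1/\E S_\chi^2$, that is,
\begin{equation}\label{lamprime}
 \chi^2\lambda'(\chi)=\alpha\E(\chi T_\chi)^2-\frac{(\E S_\chi)^2}{\E S_\chi^2},\qquad
 |\chi T_\chi|=\Big(1+\frac{1+bT}{\chi|T|}\Big)^{-1}.
\end{equation}
The first term is strictly increasing in $\chi$, because $1+bT>0$. The logarithmic derivative of
$(\E S_\chi)^2/\E S_\chi^2$ with respect to $\tau$ is
$2\E S_\chi^3/\E S_\chi^2-2\E S_\chi^2/\E S_\chi$, which is nonnegative by the Cauchy--Schwarz inequality.
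Since $\tau$ decreases with $\chi$, the function $\chi^2\lambda'$ is strictly increasing.

As $\chi\downarrow0$ we have $\chi\tau=\E[\tau S/(1+\tau S)]\to1$ and $\E|\chi T_\chi|\to0$, so $\lambda\to+\infty$.
At the other end, $\lambda(b)=0$ and $\lambda'(b)=(\gamma-1)/\E S^2>0$. Thus $\lambda$ first decreases and then
increases. It has exactly one zero $\chi_*<b$, and it is negative on $(\chi_*,b)$. This proves $\Sigma>0$.
Moreover $\lambda'(\chi_*)<0$, which means
\begin{equation}\label{gstar}
 \gamma_*:=\alpha\,\E T_{\chi_*}^2\,\E S_{\chi_*}^2<1 .
\end{equation}
An unstable pair of susceptibilities $(S,T)$ therefore has a stable partner $(S_{\chi_*},T_{\chi_*})$.
This is the counterpart, for the perceptron, of the two branches known in the SK model~\cite{Plefka,CLPR}.

Next define
\begin{equation}\label{calL}
 \mathcal L(\chi)=\chi(d-\tau)+\E\ln(1+\tau S)+\alpha\E\ln\big(1+(b-\chi)T\big),\qquad\tau=\tau(\chi).
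\end{equation}
Its partial derivative in $\tau$ vanishes, so $\mathcal L'=-\lambda$. Since $\mathcal L(b)=bd$,
\begin{equation}\label{L}
 L:=\mathcal L(\chi_*)=bd-\Sigma .
\end{equation}

\begin{lemma}\label{lem:det}
For each $\eta\in(0,1)$ there are $\eps_0,a>0$ such that the following holds outside an event of
probability at most $e^{-aN^2}$. If $\|A\|_\op\le K$, then for every $z\in\cT_{\eps_0}$ the matrix
$J=J(z)$ has at most $C\eta^2N$ singular values in $[0,\eta]$, and
\begin{equation}
 \Big|\frac1{2N}\ln\det(J^\top J+\eta^2)-L\Big|\le C\eta .
\end{equation}
The constant $C$ does not depend on $\eta$.
\end{lemma}
The proof is in Appendix~\ref{app:det}.

We can now prove part (c). Since $S$ and $T$ are bounded, uniformly for $\alpha$ near $\aAT$ we have
\begin{equation}
 \lambda(b+x)=a_1x+\kappa x^2+O(|x|^3),\qquad a_1=(\gamma-1)/\E S^2 .
\end{equation}
The inequalities $\E S^3\ge(\E S^2)^2/b$ and $\E T^3>-\E T^2/b$ give $\kappa>(1-\gamma)/(b\,\E S^2)$.
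So $\kappa>0$ at $\aAT$. It follows that $\chi_*=b-a_1/\kappa+O(a_1^2)$ and
$\Sigma=a_1^3/(6\kappa^2)+O(a_1^4)$, as claimed.

\section{Absence of the replica symmetric fixed point}
\label{sec:upper}

We measure approximate solutions by their Lebesgue volume, which is a smoothed form of the Kac--Rice method.
Let $V_\rho$ be the volume of $\{x\in\mathbb R^n:\|x\|\le\rho\}$. We claim that, for small $\eps$ and $\rho$,
\begin{subequations}
\begin{align}
 \E\Vol\cS_{\eps,\rho}&\le V_\rho\,e^{N[-bd+C(\eps+\rho)]},\label{volup}\\
 \E\Vol\cS_{\eps,\rho}&\ge V_\rho\,e^{N[-bd-C\rho]}\qquad\text{if }\eps\le\rho^2.\label{vollow}
\end{align}
\end{subequations}

Fix $z\in\cT_\eps$. The Gaussian vector $Y=(Y_1,Y_2)=(A^\top y,Am)$ lies in the hyperplane
$\ip m{Y_1}=\ip y{Y_2}$. Call the common value $k$. The variable $k$, the part of $Y_1$ orthogonal to $m$, and
the part of $Y_2$ orthogonal to $y$ are independent. Their variances per direction are $\|m\|^2\|y\|^2/N$,
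$\|y\|^2$ and $\|m\|^2$. Up to a factor bounded above and below, the density of $Y$ on the hyperplane is thus
\begin{equation}\label{dens}
 (2\pi\|y\|^2)^{-N/2}(2\pi\|m\|^2)^{-P/2}
 \exp\Big[-\frac N2\Big(\frac{\|Y_1\|^2}{\|y\|^2}+\frac{\|Y_2\|^2}{\|m\|^2}
 -\frac{k^2}{\|m\|^2\|y\|^2}\Big)\Big].
\end{equation}
The condition $\|R(z)\|\le\rho$ places $Y$ in the ball of radius $\rho$ around $(h+dm,w+by)$.
By Eq.~(\ref{stein}), on this ball we have, up to $O(\eps+\rho)$,
\begin{equation}
 \|Y_1\|^2=r+2bdr+d^2q,\qquad\|Y_2\|^2=\alpha q+2bdq+b^2r,\qquad k=qd+rb .
\end{equation}
The expression in round brackets in the exponent of Eq.~(\ref{dens}) is then $1+\alpha+2bd+O(\eps+\rho)$.

The section of the ball by the hyperplane has $(n-1)$-dimensional volume at most $V_\rho e^{o(N)}$.
The center is within $C\eps$ of the hyperplane, so this volume is at least $V_\rho e^{-C\rho N}$ when $\eps\le\rho^2$.
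Finally,
\begin{equation}
 \Vol\cT_\eps=(2\pi er)^{N/2}(2\pi eq)^{P/2}e^{O(\eps N)} .
\end{equation}
Indeed, the product Gaussian measure gives $\cT_\eps$ mass $1-o(1)$, and its density on $\cT_\eps$ is the
reciprocal of the right side. Multiplying the three factors proves Eqs.~(\ref{volup}) and~(\ref{vollow}).

We now show that a single solution produces more volume than this average allows. Fix a small $\rho$, put
$\eta=\rho^{1/4}$, and take $\eps\le\min(\rho^2,\eps_0)$. Suppose that $\|A\|_\op\le K$, that the conclusion of
Lemma~\ref{lem:det} holds, and that $z\in\cS_{\eps,\eps}$. The ellipsoid
\begin{equation}
 \{\Delta:\|J(z)\Delta\|^2+\eta^2\|\Delta\|^2\le\rho^2\}
\end{equation}
has volume at least $V_\rho e^{-N(L+C\eta)}$, and its points satisfy $\|\Delta\|\le\rho^{3/4}$.
A uniform point in it is the image of a uniform point of the ball of radius $\rho$ under a matrix of norm at most
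$1/\eta$. Hence $\E\Delta_j^4\le C\rho^3$ for every $j$. On at least half of the ellipsoid, therefore,
\begin{equation}
 \|R(z+\Delta)-R(z)-J(z)\Delta\|\le C\Big(\frac1N\sum_j\Delta_j^4\Big)^{1/2}\le C\rho^{3/2}.
\end{equation}
These points $z+\Delta$ belong to $\cS_{\eps',\rho'}$ with $\eps'=C\rho^{3/4}$ and $\rho'=\rho+C\rho^{3/2}$.
Since $V_{\rho'}\le V_\rho e^{C\sqrt\rho N}$, Markov's inequality and Eq.~(\ref{volup}) give
\begin{equation}\label{upper}
 \Prob(\cS_{\eps,\eps}\ne\emptyset)\le e^{N(L-bd+C\rho^{1/4})}+\Prob(\|A\|_\op>K)+e^{-aN^2}.
\end{equation}
By Eq.~(\ref{L}) and Lemmas~\ref{lem:bp} and~\ref{lem:univ}, this is the upper bound in Eq.~(\ref{rate}).

\section{Sharpness of the exponent}
\label{sec:lower}

A first moment overestimates a probability if the rare samples that contain one solution contain exponentially many.
To rule this out, we condition on one solution and locate the others. The use of a planted TAP solution to limit
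the number of solutions is due to B.~Huang~\cite{BHuang}. In that work the iteration returns to the planted
solution, which relies on the AT condition. We use a geometric argument instead.

For $z,z'$ with magnetizations $m,m'$, define the overlap $c(z,z')=\ip m{m'}/(\|m\|\|m'\|)$.
Let $\rho$ be small, let $\eps\le\rho^2$, and write $\cS=\cS_{\eps,\rho}$.
Call $z\in\cS$ \emph{good} if $\|A\|_\op\le K$ and
\begin{equation}\label{good}
 |\Psi(c(z,z'))-c(z,z')|\le C_1\rho^{1/4}\qquad\text{for every }z'\in\cS .
\end{equation}

\begin{lemma}\label{lem:gordon}
For a suitable constant $C_1$ and every fixed $z\in\cT_\eps$, we have
$\Prob(z\text{ is good}\mid z\in\cS)\ge1/2$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $\delta$ be small and $\rho^{3/4}<\delta$. If $\eps$ is small enough in terms of $\rho$ and $\delta$, then
outside an event of probability at most $e^{-aN^2}$, for some $a>0$, the following holds.
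If $\|A\|_\op\le K$, then for every $z_0\in\cS$,
\begin{equation}
 \Vol\{z\in\cS:\|z-z_0\|\le\delta\}\le V_\rho\,e^{N(-L+C\delta^{3/16})}.
\end{equation}
\end{lemma}
The proofs are in Appendices~\ref{app:gordon} and~\ref{app:local}.

By Eqs.~(\ref{zeros}) and~(\ref{good}), any two good points have overlap within $\omega$ of either $c_0$ or $1$,
where $\omega\to0$ as $\rho\to0$. Choose a maximal family of good points with pairwise overlaps at most
$(1+c_0)/2$, and let $\nu$ be its size. Subtract $c_0$ from every entry of its overlap matrix and divide by $1-c_0$.
The result has unit diagonal, off-diagonal entries of size at most $\omega$, and rank at most $N+1$.
By a theorem of Alon~\cite{Alon}, such a $\nu\times\nu$ matrix has rank at least
$\ln\nu/[C\omega^2\ln(1/\omega)]$ whenever $1/(2\sqrt\nu)\le\omega<1/4$. Hence $\nu\le e^{\omega N}$.

Every good point $z$ has overlap at least $1-\omega$ with some member $z'$ of the family, so $\|m-m'\|\le\omega$.
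Put $p(w)=w+bF(w)$. The TAP equation $p(w)=Am+O(\rho)$ then gives $\|p(w)-p(w')\|\le\omega$.
Both $\tanh$ and $p$ have derivatives bounded below by a positive constant on each compact interval.
By Eq.~(\ref{ui}), the coordinates where $z$ or $z'$ leaves a large interval contribute little to $\|z-z'\|$.
It follows that $\|z-z'\|\le\omega$.

The good points are thus covered by $e^{\omega N}$ balls of radius $\omega$ centered in $\cS$.
By Lemma~\ref{lem:local}, their volume is at most $V_\rho e^{N(-L+\omega)}$, apart from an event of probability
$e^{-aN^2}$. That event is negligible because $\Vol\cT_\eps\le e^{CN}$. Lemma~\ref{lem:gordon} and
Eq.~(\ref{vollow}) now give
\begin{equation}
 \tfrac14V_\rho\,e^{N(-bd-C\rho)}\le\Prob(\cS\ne\emptyset)\,V_\rho\,e^{N(-L+\omega)} .
\end{equation}
Therefore $\Prob(\cS_{\rho,\rho}\ne\emptyset)\ge e^{-N(\Sigma+\omega)}$. With Lemmas~\ref{lem:bp}
and~\ref{lem:univ}, this completes the proof of Theorem~\ref{thm}.

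\section{Conclusion}

For the binary perceptron with $0<\alpha<4/\pi$, we have proved that three statements are equivalent: the AT
condition $\gamma\le1$ holds; BP reaches RS fixed points of arbitrary accuracy with high probability; and such fixed
points exist with high probability. Beyond $\aAT$, the BP fields still approach the RS Gaussian laws, but a typical
sample has no stationary array of weak messages with those laws. The nonconvergence observed in Ref.~\cite{ZQXH}
therefore cannot be cured by stabilizing the RS fixed point. The samples that do possess one have probability
$e^{-N\Sigma}$ to leading exponential order, and $\Sigma$ is the difference between the two branches of the
logarithm of the Jacobian determinant.

The theorem has three limits of scope. In part (a) the size tends to infinity before the number of iterations.
Part (b) does not exclude fixed points with other field statistics. Finally, $\aAT$ exceeds the storage capacity, so
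the result concerns BP and the RS saddle point, as does Ref.~\cite{ZQXH}, and not the set of perfect classifiers.
It would be interesting to know whether fixed points with broken replica symmetry disappear in the same way at their
own instabilities.

\appendix

\section{Uniqueness of the AT load}
\label{app:mono}

Let $Z$ be standard Gaussian, $s=\sqrt r$ and $t=\sqrt{q/b}$. Both $s$ and $t$ increase continuously from $0$ to
$\infty$ with $\alpha$. Eliminating $\alpha$ from Eq.~(\ref{gamma}) gives $\gamma=D_1(s)D_2(t)$, where
\begin{equation}
 D_1(s)=\frac{s^2\,\E\cosh^{-4}(sZ)}{\E\tanh^2(sZ)},\qquad
 D_2(t)=\frac{t^2\,\E M'(tZ)^2}{\E M(tZ)^2}.
\end{equation}
Integration by parts gives $s^2\E f(sZ)=\E[sZ\int_0^{sZ}f]$. So each factor has the form $\E U(sZ)/\E V(sZ)$ with
$U,V$ even and positive away from zero. The laws of $|sZ|$ have a strictly monotone likelihood ratio in $s$.
It therefore suffices to show that $U/V$ is strictly increasing on $(0,\infty)$.

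For $D_1$, with $\theta=\tanh x$,
\begin{equation}
 \frac UV=x\Big(\frac1\theta-\frac\theta3\Big)=1+\sum_{k\ge2}\frac{4(k-1)}{3(4k^2-1)}\theta^{2k},
\end{equation}
which increases from $1$ to $\infty$. For $D_2$ we have $U=x\int_{-x}^xM'^2$ and $V=M(x)^2+M(-x)^2$.
The properties of $M$ give $1/x>M'(x)/M(x)$ and $\int_{-x}^xM'^2<M'(x)M(x)$. Hence
$U'/U>2M'(x)/M(x)>V'/V$.

Finally $D_1(0+)=1$, $D_1(\infty)=\infty$ and $D_2(0+)=0$. This proves Lemma~\ref{lem:mono}.

\section{From messages to fields}
\label{app:bp}

The expansion below is the usual passage from BP to TAP; see Refs.~\cite{BLM,JP} for rigorous versions along the
iteration. We need a deterministic form that is valid for arbitrary arrays.

Suppose $\max|u|\le\eps$. Put $m=\tanh h$ and $b_h=1-\|m\|^2$. Then
$|m_{i\to\mu}-m_i+(1-m_i^2)u_{\mu\to i}|\le u_{\mu\to i}^2$. Multiply by $A_{\mu i}$ and sum over $i$.
Using $A_{\mu i}^2=1/N$ and the Cauchy--Schwarz inequality, we get for every $\tilde y\in\mathbb R^P$
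\begin{equation}\label{step1}
 \|w-Am+b_h\tilde y\|\le\|u-\tilde y\circ A\|+\eps\|u\| .
\end{equation}

Suppose also that $\|A\|_\op$, $\|w\|$ and $1/b_h$ are bounded by a constant, that $\max|w_\mu|\le C\eps\sqrt N$,
and that $\eps$ is small. Let $\sigma_\mu=N^{-1}\sum_j(1-m_{j\to\mu}^2)$. Then $\sigma_\mu=b_h+O(\eps)$ and
$\sigma_{\mu\to i}=\sigma_\mu+O(1/N)$. For $s$ bounded away from zero, $\partial_wF$ and $\partial_w^2F$ are
bounded, while $F$, $\partial_sF$ and $\partial_s\partial_wF$ are $O(1+|w|)$. Taylor expansion of Eq.~(\ref{bp}) gives
\begin{equation}
 u'_{\mu\to i}=A_{\mu i}F(w_\mu,\sigma_\mu)-\frac{m_{i\to\mu}}N\,\partial_wF(w_\mu,\sigma_\mu)
 +O\Big(\frac{1+|w_\mu|}{N^{3/2}}\Big).
\end{equation}
Set $\bar y_\mu=F(w_\mu,b_h)$ and $\bar d=N^{-1}\sum_\mu\partial_wF(w_\mu,b_h)$. The vector
$(F(w_\mu,\sigma_\mu))_\mu$ is within $C\eps$ of $\bar y$ in norm. The sum over $\mu$ of the last two terms is
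$-\bar dm_i+O(\eps)$. Therefore
\begin{equation}\label{step2}
 \max|u'|+\|u'-\bar y\circ A\|+\|h'-A^\top\bar y+\bar dm\|\le C\eps .
\end{equation}

If $(h,w)\in\cT_\eps$, the hypotheses on $h$ and $w$ hold by Eq.~(\ref{ui}), and $b_h,\bar d,\bar y$ are within
$C\eps$ of $b,d,F(w)$. For an $\eps$-RS fixed point, Eq.~(\ref{step2}) gives the first TAP equation up to $C\eps$,
and also $\|u-\bar y\circ A\|\le C\eps$. Equation~(\ref{step1}) then gives the second.

Conversely, given $(h,w)\in\cS_{\eps,\eps}$ and $y=F(w)$, define
\begin{equation}
 u_{\mu\to i}=y_\mu A_{\mu i}+(h-A^\top y)_i/P .
\end{equation}
The synaptic field of $u$ is exactly $h$. Also $\max|u|\le C\eps$ and $\|u-y\circ A\|=O(N^{-1/2})$.
By Eq.~(\ref{step1}), the pattern field of $u$ is within $C\eps$ of $w$. Equation~(\ref{step2}) now gives
$\|u'-u\|+\|h'-h\|\le C\eps$. This proves Lemma~\ref{lem:bp}.

\section{Universality of the exponent}
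\label{app:univ}

We use Lindeberg's replacement method~\cite{Chatterjee} in multiplicative form, so that it applies to exponentially
rare events. Fix a vector in $\cT_\eps$ whose entries take values in a finite set of size $k\ge2$ depending only on
$\eps$ and $\alpha$. Let $\mathcal Z$ be the set of its permutations within blocks, so $|\mathcal Z|\le k^n$. Put
\begin{equation}
 \ell(x)=\sqrt{1+x^2}-1,\qquad\mathcal H(z)=\sum_j\ell(R_j(z)),\qquad
 \mathcal H_{\min}=\min_{z\in\mathcal Z}\mathcal H(z).
\end{equation}
If $\cS_{\eps,\eps}\ne\emptyset$ and $\|A\|_\op\le K$, then $\mathcal H_{\min}\le C\eps^2N$.

\emph{Changing the law of the entries.} Let $\beta=\eps^{-3/2}$, $\theta=\eps/\ln k$ and
$\Theta=\theta\ln\sum_{z\in\mathcal Z}e^{-\beta\mathcal H(z)/\theta}$. Then
$0\le\Theta+\beta\mathcal H_{\min}\le\eps n$. A given entry $x=\xi_i^\mu$ enters only two coordinates of $R(z)$,
linearly and with coefficients $O_\eps(N^{-1/2})$. The first three derivatives of $\ell$ are bounded. Hence
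$|\partial_x^j\Theta|\le C_\eps N^{-j/2}$ for $j=1,2,3$, uniformly in all entries, and
\begin{equation}
 e^{\Theta(x)}=e^{\Theta(0)}\Big[1+e_1x+e_2x^2+O_\eps\big(N^{-3/2}|x|^3e^{C_\eps|x|/\sqrt N}\big)\Big],
\end{equation}
where $e_j=O_\eps(N^{-j/2})$ does not depend on $x$. Exchanging a sign entry and a Gaussian entry thus changes
$\E e^\Theta$ by a factor $1+O_\eps(N^{-3/2})$. Exchanging all entries changes it by $e^{o(N)}$.
If $\Prob_1,\Prob_2$ are the two laws, in either order, Markov's inequality gives
\begin{equation}\label{swap}
 \Prob_1(\mathcal H_{\min}\le C\eps^2N)\le e^{C\sqrt\eps N}
 \big[\Prob_2(\mathcal H_{\min}\le\eps N)+e^{-N/\sqrt\eps}\big].
\end{equation}

\emph{Returning to the Euclidean norm.} Suppose $\mathcal H(z)\le\eps N$ for some $z\in\mathcal Z$, and
$\|A\|_\op\le K$. Let $I=\{j:|R_j(z)|>1\}$. Then $|I|\le C\eps N$ and $\|R(z)_{I^c}\|^2\le C\eps$.
Let $\cA^I$ be $\cA$ with the rows and columns in $I$ set to zero. By Eq.~(\ref{ui}),
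$\|z_I\|+\|\phi(z)_I\|\le\omega$. So the following event $B_I$ occurs: some $z\in\mathcal Z$ has residual at most
$\omega$ when $\cA$ is replaced by $\cA^I$.

For a fixed $I$, the event $B_I$ depends only on $\cA^I$. On it, choose such a $z$ as a function of $\cA^I$.
The remaining entries are independent of this choice, so
\begin{equation}
 \E\big[\|(\cA-\cA^I)\phi(z)\|^2\mid\cA^I\big]\le\frac{|I|}N\|\phi(z)\|^2+\frac nN\|\phi(z)_I\|^2\le\omega .
\end{equation}
By Markov's inequality, $\Prob_2(B_I)\le2\Prob_2(\cS_{\omega,\omega}\ne\emptyset)$. There are at most
$e^{\omega N}$ sets $I$. Hence
\begin{equation}
 \Prob_2(\mathcal H_{\min}\le\eps N)\le e^{\omega N}\Prob_2(\cS_{\omega,\omega}\ne\emptyset)
 +\Prob_2(\|A\|_\op>K).
\end{equation}
Combine this with Eq.~(\ref{swap}), and let $N\to\infty$, $\eps\to0$ and $K\to\infty$ in this order.
This proves Lemma~\ref{lem:univ}.

\section{Singular values of the Jacobian matrix}
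\label{app:det}

We first treat one deterministic vector $z^{\rm ref}$, whose empirical laws converge in quadratic Wasserstein
distance to the two RS Gaussians.

\emph{Factorization.} Let $\tau_*=\tau(\chi_*)$ and $v_*=\alpha\E T_{\chi_*}$. Since $\lambda(\chi_*)=0$, we have
$v_*=d-\tau_*$. Put
\begin{equation}
 D_*=\diag(v_*I_N,\chi_*I_P),\qquad\Lambda=I+(D-D_*)\Phi,\qquad\Phi_*=\Phi\Lambda^{-1},
\end{equation}
and $J_t=I-t\cA\Phi_*+t^2D_*\Phi_*$ for $0\le t\le1$. Then $J=J_1\Lambda$. The entries of $\Lambda$ lie in
$[\chi_*/b,1+\tau_*]$, and $N^{-1}\ln\det\Lambda\to L-\chi_*v_*$ by Eq.~(\ref{calL}). The singular values of $J$
and $J_1$ agree up to constant factors, and
$\det(J^\top J+\eta^2)=(\det\Lambda)^2\det(J_1^\top J_1+\eta^2\Lambda^{-2})$.
It thus suffices to treat $J_1$, with $\chi_*v_*$ in place of $L$.

\emph{An approximate inverse.} Write $\|Q\|_2^2=N^{-1}\tr Q^\top Q$. Define $Q_{-1}=0$, $Q_0=I$ and
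\begin{equation}
 Q_{k+1}=\cA\Phi_*Q_k-D_*\Phi_*Q_{k-1}.
\end{equation}
Let $x$ be an independent standard Gaussian vector supported on either block. The vectors $Q_kx$ follow
Eq.~(\ref{amp}), or its transpose, with linear functions given by multiplication by $\Phi_*$. The coefficients in
$D_*$ are the required ones, because the two blocks of $\Phi_*$ have limiting laws $S_{\chi_*}$ and $T_{\chi_*}$.
The limiting covariances are diagonal and positive by induction. So, for $k\ge1$, the limit of $Q_kx$ is centered and
independent of $(\Phi_*,x)$, and its variance is multiplied by $\gamma_*$ every two steps.
Quadratic forms in $x$ of matrices with bounded norm concentrate at their traces. Hence, in probability,
\begin{equation}\label{Qk}
 \|Q_k\|_2\le C\gamma_*^{k/4}+o(1),\qquad\tr Q_k=o(N),\qquad\tr(D_*\Phi_*Q_k)=o(N)\qquad(k\ge1).
\end{equation}
Fix $l\ge2$ and let $U=\sum_{k=0}^lt^kQ_k$. The recursion gives
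\begin{equation}
 J_tU=I-E,\qquad E=t^{l+1}Q_{l+1}-t^{l+2}D_*\Phi_*Q_l .
\end{equation}
By Eq.~(\ref{gstar}), we can choose $l$ so that $\|U\|_2\le C$ and $\|E\|_2\le\eta^2$ for all $t\in[0,1]$, with
probability tending to one. Here $C$ does not depend on $l$ or $\eta$.

\emph{Small singular values.} The matrices $\Pi=\eta^2(J_t^\top J_t+\eta^2)^{-1}$ and
$\Pi'=\eta^2(J_tJ_t^\top+\eta^2)^{-1}$ have the same spectrum. Since $\Pi'=\Pi'J_tU+\Pi'E$ and
$\|\Pi'J_t\|_\op\le\eta/2$,
\begin{equation}\label{Pi}
 \|\Pi\|_2\le C\eta .
\end{equation}
Each singular value in $[0,\eta]$ contributes at least $1/4$ to $\tr\Pi^2$. There are thus at most $C\eta^2N$ of them.

\emph{The determinant.} Let $B=(J_t^\top J_t+\eta^2)^{-1}J_t^\top$. Then $\|B\|_\op\le1/(2\eta)$ and
$B=U-\Pi U+BE$. With $\dot J_t=-\cA\Phi_*+2tD_*\Phi_*$, this gives
\begin{equation}
 \frac{\rm d}{{\rm d}t}\,\frac1{2N}\ln\det(J_t^\top J_t+\eta^2)=\frac1N\tr(B\dot J_t)
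 =\frac1N\tr(U\dot J_t)+O(\eta).
\end{equation}
We have $\tr(Q_k\cA\Phi_*)=\tr Q_{k+1}+\tr(D_*\Phi_*Q_{k-1})$. By Eq.~(\ref{Qk}), this is $o(N)$ unless $k=1$.
Therefore
\begin{equation}
 \frac1N\tr(U\dot J_t)=\frac{-t+2t}N\tr(D_*\Phi_*)+o(1)=2t\chi_*v_*+o(1).
\end{equation}
Integration from $J_0=I$ gives $(2N)^{-1}\ln\det(J_1^\top J_1+\eta^2)=\chi_*v_*+O(\eta)$, as required.

\emph{Uniformity in $z$.} We have bounded two statistics $N^{-1}\sum_j\psi(s_j)$ of the singular values $s_j$ of $J$,
with $\psi(s)=\frac12\ln(s^2+\eta^2)$ and $\psi(s)=\eta^4/(s^2+\eta^2)^2$. Both functions are Lipschitz.
By the Hoffman--Wielandt inequality, each statistic is $C_\eta/N$-Lipschitz in the standard Gaussian entries of
$\sqrt NA$. By Gaussian concentration, as in Ref.~\cite{GZ}, it is within $\eta^2$ of its median except with
probability $e^{-a'N^2}$, where $a'>0$ depends on $\eta$.

The law of $A$ is invariant under permutations of rows and columns. A union bound thus extends the estimates to all
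$N!P!=e^{o(N^2)}$ permutations of $z^{\rm ref}$. Every $z\in\cT_{\eps_0}$ is within $C\eps_0$ of such a permutation
$z'$. If $\|A\|_\op\le K$, then $\|J(z)-J(z')\|_2\le C\eps_0$, and the statistics differ by at most $C_\eta\eps_0$.
Taking $\eps_0$ small proves Lemma~\ref{lem:det}.

\section{Overlap between two fixed points}
\label{app:gordon}

We apply a Gaussian comparison after conditioning, an idea used in Refs.~\cite{Celentano,BHuang}.
Gordon's inequality~\cite{Gordon,TOH} takes the following form in our normalization. Let $\tilde A$ have independent
$\mathcal N(0,1/N)$ entries, and let $\zeta,\zeta'$ be independent standard Gaussian vectors. Let the vectors
$x_i,v_j$ and the numbers $\psi_{ij}$ depend continuously on indices in compact sets. Then for every $s$,
\begin{multline}\label{gordon}
 \Prob\Big(\max_i\min_j\big[\ip{v_j}{\tilde Ax_i}+\psi_{ij}\big]>s\Big)\\
 \le2\,\Prob\Big(\max_i\min_j\big[\|x_i\|\ip\zeta{v_j}+\|v_j\|\ip{\zeta'}{x_i}+\psi_{ij}\big]\ge s\Big).
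\end{multline}

Fix $z\in\cT_\eps$, and condition on any values of $Am$ and $A^\top y$ for which $z\in\cS$. The compression of $A$
to the orthogonal complements of $m$ and $y$ is that of an independent copy $\tilde A$. The rest of $A$ has norm
bounded in terms of $\alpha$ alone, so $\|A\|_\op\le K$ with conditional probability $1-o(1)$.
All estimates below are uniform in $z$ and in the conditioning.

Let $c$ belong to a grid of mesh $\rho$ in $[-1,1]$, and put $\hat c=\Gamma_2(c)$. For a large constant $C_2$,
define the compact sets
\begin{align}
 \mathcal M&=\{m'=\tanh h':(h',w')\in\cT_\eps,\ |\ip m{m'}-cq|\le C_2\rho\},\\
 \mathcal Y&=\{y''=F(w''):(h'',w'')\in\cT_{C_2\rho},\ |\ip y{y''}-\hat cr|\le C_2\rho\}.
\end{align}
We may assume that $\mathcal M$ is nonempty. We bound
$\mathcal V=\max_{m'\in\mathcal M}\min_{y''\in\mathcal Y}\ip{y''}{Am'}$ from both sides.

\emph{Upper bound.} Split $m'$ and $y''$ into components parallel and orthogonal to $m$ and $y$. Up to $O(\rho)$ we have
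$Am=w+by$, $A^\top y=h+dm$ and $\ip y{Am}=qd+rb$. The terms containing $b$ and $d$ cancel, leaving
\begin{equation}
 \ip{y''}{Am'}=c\ip{y''}w+\hat c\ip h{m'}+\ip{y''_\perp}{\tilde Am'_\perp}+O(\rho).
\end{equation}
Also $\|m'_\perp\|^2=q(1-c^2)+O(\rho)$ and $\|y''_\perp\|^2=r(1-\hat c^2)+O(\rho)$. Define
\begin{equation}
 \tilde w=cw+\sqrt{q(1-c^2)}\,\zeta,\qquad\tilde h=\hat ch+\sqrt{r(1-\hat c^2)}\,\zeta' .
\end{equation}
With probability $1-o(1)$, the max--min on the right side of Eq.~(\ref{gordon}) equals
\begin{equation}\label{aux}
 \min_{y''\in\mathcal Y}\ip{y''}{\tilde w}+\max_{m'\in\mathcal M}\ip{m'}{\tilde h}+O(\sqrt\rho).
\end{equation}
With the same probability, the empirical laws of $(w,\tilde w)$ and $(h,\tilde h)$ are within $O(\rho)$ of the RS
Gaussian pairs with correlations $c$ and $\hat c$. By the choice of $\hat c$, we then have $F(\tilde w)\in\mathcal Y$.
The minimum in Eq.~(\ref{aux}) is therefore at most $qd+O(\rho)$.

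For the maximum, let $\mathcal I(x)=\int_0^x\artanh$ and $\tilde m=\tanh\tilde h$. Since $\mathcal I''\ge1$,
\begin{equation}
 m'_i\tilde h_i-\mathcal I(m'_i)\le\tilde m_i\tilde h_i-\mathcal I(\tilde m_i)-\tfrac12(m'_i-\tilde m_i)^2 .
\end{equation}
The function $\mathcal I\circ\tanh$ is Lipschitz, so the averages of $\mathcal I(m_i')$ and $\mathcal I(\tilde m_i)$
agree up to $O(\rho)$. Moreover $\ip m{\tilde m-m'}=q(\Psi(c)-c)+O(\rho)$, which gives
$\|m'-\tilde m\|^2\ge q(\Psi(c)-c)^2-O(\rho)$. Since $\ip{\tilde m}{\tilde h}=rb+O(\rho)$, we conclude from
Eq.~(\ref{gordon}) that, with probability $1-o(1)$,
\begin{equation}\label{Vup}
 \mathcal V\le qd+rb-\frac q2(\Psi(c)-c)^2+C\sqrt\rho .
\end{equation}
The grid is finite, so this holds at all its points simultaneously.

\emph{Lower bound.} Let $z'=(h',w')\in\cS$, and let $c$ be the grid point nearest to $c(z,z')$. Then
$m'\in\mathcal M$ and $Am'=p(w')+O(\rho)$, where $p(w)=w+bF(w)$. Every $y''\in\mathcal Y$ is within $O(\rho)$ of a
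permutation of $F(w')$. Since $p$ is increasing and $F$ is decreasing, the rearrangement inequality gives
\begin{equation}
 \ip{y''}{Am'}\ge\ip{F(w')}{p(w')}-C\rho\ge qd+rb-C\rho .
\end{equation}
Comparison with Eq.~(\ref{Vup}) yields $|\Psi(c)-c|\le C\rho^{1/4}$. As $\Psi$ is Lipschitz, this proves
Lemma~\ref{lem:gordon}.

\section{Volume near one fixed point}
\label{app:local}

A vector of small norm may have a few large entries, so $R$ is not uniformly close to linear on a small ball.
We first remove this difficulty at a small entropic cost.

\emph{Linearization on cells.} Consider a ball of small radius $s$ around $z_0$. For $z$ in the ball, let $I$ be the
set of coordinates where $|z_j-z_{0,j}|>s^{2/3}$. Then $|I|\le s^{2/3}N$. Classify $z$ by $I$ and by the cube of side
$s^2$, in a fixed grid, that contains $(z-z_0)_I$. The integer label of this cube has $\ell^1$ norm at most
$2s^{-2/3}N$. The number of classes, which we call cells, is thus at most
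$\exp[CNs^{2/3}\ln(1/s)]\le\exp(Ns^{1/2})$.

Let $z,z'$ lie in the same cell. Outside $I$, the derivative of $\phi$ between them is within $Cs^{2/3}$ of its
value at $z_0$. On $I$, their entries differ by at most $s^2$. Hence, if $\|A\|_\op\le K$,
\begin{equation}\label{lin}
 \|R(z)-R(z')-J(z_0)(z-z')\|\le Cs^{5/3}.
\end{equation}

\emph{Reduction of the radius.} Suppose $z_0\in\cS$ and $s^{5/3}\ge\rho$. Two points of $\cS$ in the same cell
satisfy $\|J(z_0)(z-z')\|\le Cs^{5/3}$. Let $\mathcal K$ be the span of the right singular vectors of $J(z_0)$ with
singular values at most $s^{1/6}$. By Lemma~\ref{lem:det}, $\dim\mathcal K\le Cs^{1/3}N$. The component of $z-z'$
orthogonal to $\mathcal K$ has norm at most $Cs^{3/2}$. The projection of the ball onto $\mathcal K$ can be split into
$(Cs^{-1/2})^{\dim\mathcal K}$ sets of diameter $s^{3/2}$. For small $s$, the part of $\cS$ in the ball is therefore
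covered by $\exp(Ns^{1/4})$ balls of radius $s^{4/3}$ with centers in $\cS$.

Set $s_0=\rho^{3/4}$ and $s_{k+1}=s_k^{3/4}$, and let $k_1\ge1$ be the first index with $s_{k_1}\ge\delta$. Then
$s_{k_1}\le\delta^{3/4}$, and $s_k^{5/3}\ge\rho$ for $k\ge1$. Apply the reduction at the radii $s_{k_1},\dots,s_1$.
The part of $\cS$ in the original ball of radius $\delta$ is covered by at most
\begin{equation}\label{count}
 \exp\Big(N\sum_{k\le k_1}s_k^{1/4}\Big)\le\exp\big(2N\delta^{3/16}\big)
\end{equation}
balls of radius $s_0$ with centers in $\cS$.

\emph{The last scale.} Take one of these balls, let $J$ be the Jacobian at its center, and fix a point $z'$ in one of
its cells. Put $\eta=\rho^{1/2}$. By Eq.~(\ref{lin}), every $z\in\cS$ in this cell satisfies
\begin{equation}
 \|R(z')+J(z-z')\|^2+\eta^2\|z-z'\|^2\le\rho^2(1+C\rho^{1/4}).
\end{equation}
Completing the square shows that this set has volume at most
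\begin{equation}
 V_\rho\,e^{C\rho^{1/4}N}\det(J^\top J+\eta^2)^{-1/2}\le V_\rho\,e^{N(-L+C\rho^{1/4})},
\end{equation}
by Lemma~\ref{lem:det}. Multiply by the number of cells and by the bound (\ref{count}), and use
$\rho^{1/4}<\delta^{1/3}$. This gives the estimate of Lemma~\ref{lem:local}. We used Lemma~\ref{lem:det} for finitely
many values of $\eta$, determined by $\rho$ and $\delta$, so one sufficiently small $\eps$ serves for all of them.

\end{document}
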